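\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}

\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
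\newcommand{\op}{\mathrm{op}}

\title{Homotopy idempotents of compacta and pro-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that every idempotent in the strong shape category of
  compact metric spaces splits, with no restriction on dimension. This
  extends the theorem of Hastings and Heller on finite-dimensional
  complexes. The corresponding statement for finite $\infty$-categories
  is false.
\end{abstract}

\maketitle

The subject of this paper is the splitting problem for idempotents in
unpointed homotopy theory, in the setting of infinite-dimensional
compact spaces.

\begin{definition*}
  A \textbf{homotopy idempotent} of an object $X$ of an
  $\infty$-category is a morphism $e:X\to X$ together with a path $h$
  from $e$ to $e^2$ in $\Map(X,X)$. It \textbf{splits} if there are
  morphisms $r:X\to Y$ and $i:Y\to X$ such that $ir\simeq e$ and
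  $ri\simeq1_Y$.
\end{definition*}

Homotopy idempotents of pointed connected spaces always split. Without
base points this is false, as was discovered by Dydak and Minc (see
\cite{Dydak}) and by Freyd and Heller \cite{FH}. Their example is the
classifying space of Thompson's group $F$, which by Brown and Geoghegan
\cite{BG} may be taken to have finitely many cells in each
dimension. After partial results of Dydak and Hastings \cite{DH} and
Geoghegan \cite{Geoghegan}, Hastings and Heller \cite{HH} proved that
homotopy idempotents of finite-dimensional complexes split.

The case of \textbf{compacta}, that is, compact metric spaces, lies
between these two results. A compactum is the limit of a tower of finite
polyhedra, whose dimensions need not be bounded. The homotopy category
of such towers is the \textbf{strong shape category} of Edwards and
Hastings \cite{EH}. An idempotent of this category is not given to us as
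an idempotent of any of the polyhedra, so the theorem of Hastings and
Heller does not apply to it. Nor can its splitting be checked on
homotopy pro-groups, since Whitehead's theorem fails for
infinite-dimensional compacta (Draper and Keesling \cite{DK}).

Our main result settles this case.

\begin{theorem*}
  Every idempotent in the strong shape category of compacta splits.
\end{theorem*}

We deduce it from a more general statement. Write $\CS$ for the
$\infty$-category of spaces.

\begin{definition*}
  A CW complex has \textbf{category at most \boldmath$d$} if each of its
  components is covered by $d+1$ open sets whose inclusions are
  null-homotopic. It has \textbf{finite category} if this holds for some
  $d$.
\end{definition*}

This is the normalized Lusternik--Schnirelmann category. Complexes of
finite dimension have finite category, and so do all suspensions.

\begin{theorem*}
  Let $\CK\subset\CS$ be a small full subcategory whose objects have
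  finite category. Then every homotopy idempotent in the
  $\infty$-category $\Pro(\CK)$ splits.
\end{theorem*}

No common bound on the categories of the objects of $\CK$ is assumed. In
particular, the theorem applies to the pro-space associated to any
compact Hausdorff space.

The proof replaces a pro-space $X$ by the function spaces $\Map(X,P)$,
for $P$ in $\CK$. These are ordinary spaces, and Whitehead's theorem
holds for them, but they need not have finite category. Three classical
ideas then come into play. The first, due to Freyd and Heller and to
Dydak and Minc, is that an unsplit idempotent of a space embeds $F$ in
its fundamental group. The second, due to Hastings and Heller, is that
the free abelian subgroups of this copy of $F$ are carried by tori. The
third is G.~W. Whitehead's theorem \cite{Whitehead} on the nilpotence of
groups of homotopy classes. Evaluating the tori at points of $X$, we find
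that the commutator subgroup of $F$ is represented by loops which are
trivial at every point, and the third idea shows this to be
impossible. The first two ideas are reviewed in Sections~1--3, with
proofs, because we need them in a form which is natural in the
space. Another account of this material is given by Lurie
\cite[Section~8.5.7]{Kerodon}.

The splitting problem is closely tied to the question, going back to
Chapman and Siebenmann \cite{CS} and Edwards and Hastings \cite{EH}, of
whether every shape equivalence of compacta is a strong shape
equivalence. We do not answer that question in general. Our theorem shows
that an unsplit idempotent cannot provide a counterexample in any
dimension, and it gives the following special case, proved in Section~5.

\begin{theorem*}
  Let $u$ be a strong shape endomorphism of a compactum such that
  $u^a=u^b$ for some $a<b$. If $u$ is a shape equivalence, then it is a
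  strong shape equivalence.
\end{theorem*}

In Section~6, we show that finiteness alone does not account for these
results.

\begin{theorem*}
  There is an $\infty$-category, presented by a simplicial set with five
  nondegenerate simplices, which carries an unsplit homotopy idempotent.
\end{theorem*}

\section{Telescopes}

We use the language of $\infty$-categories, as in Lurie \cite{HTT}. Let
$\CC$ be an $\infty$-category with sequential colimits, and let $(e,h)$
be a homotopy idempotent of an object $X$ of $\CC$. Its
\textbf{telescope} is the colimit
\begin{equation*}
  T = \colim\bigl( X \xrightarrow{e} X \xrightarrow{e} X
  \xrightarrow{e} \cdots \bigr) .
\end{equation*}
To give a morphism from $T$ to $Y$ is to give morphisms $u_n:X\to Y$,
$n\ge0$, and paths from $u_n$ to $u_{n+1}e$. The identity of $T$
corresponds to morphisms $j_n:X\to T$ and paths
$j_n\simeq j_{n+1}e$. Taking each $u_n$ to be $e$ and each path to be
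$h$, we obtain a morphism $i:T\to X$ with $ij_n\simeq e$.

\begin{definition}
  The \textbf{comparison morphism} of $(e,h)$ is $\tau=j_0i:T\to T$.
\end{definition}

\begin{lemma}
  \label{tau}
  If $\tau$ is an equivalence, then $e$ splits through $T$.
\end{lemma}
\begin{proof}
  We have $ij_0\simeq e$, and
  \begin{equation*}
    \tau^3 \simeq j_0e^2i \simeq j_0ei \simeq \tau^2 .
  \end{equation*}
  Cancelling $\tau^2$ gives $j_0i\simeq1_T$.
\end{proof}

A functor which preserves sequential colimits carries the telescope and
comparison morphism of $(e,h)$ to those of its image. This proves the
following lemma.

\begin{lemma}
  \label{detect}
  Let $\Phi_s:\CC\to\CS$ be a family of functors which preserve
  sequential colimits and jointly reflect equivalences. If the
  comparison morphism of the induced homotopy idempotent of $\Phi_s(X)$
  is an equivalence for every $s$, then $e$ splits through $T$.
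\end{lemma}

\section{Thompson's group}

Thompson's group is the group
\begin{equation*}
  F = \langle\, x_0,x_1,x_2,\dots \mid x_i^{-1}x_jx_i=x_{j+1}
  \text{ for } i<j \,\rangle .
\end{equation*}
It is generated by $x_0$ and $x_1$. We use the following facts about it,
which are proved in Sections~3 and~4 of Cannon, Floyd and Parry
\cite{CFP}.
\begin{enumerate}[label=(T\arabic*)]
\item \label{fp} The group $F$ is finitely presented.
\item \label{quotient} Every nontrivial normal subgroup of $F$ contains
  the commutator subgroup $F'$.
\item \label{simple} The group $F'$ is infinite and simple. In
  particular, it is not nilpotent.
\end{enumerate}

The elements $x_1$ and $x_2$ do not commute. Otherwise $x_3=x_2$, and
conjugation by $x_0$ gives $x_2=x_1$. Then $x_0$ commutes with $x_1$,
contrary to \ref{simple}.

Let $\sigma$ be the endomorphism of $F$ with $\sigma(x_n)=x_{n+1}$. Its
image is not abelian, so $\sigma$ is injective by \ref{quotient}. Set
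\begin{equation*}
  y_n = x_n^2x_{n+1}^{-1}x_n^{-1} = \sigma^n(y_0) .
\end{equation*}

\begin{lemma}
  \label{independent}
  If $y_0^{c_0}\cdots y_d^{c_d}=1$, then $c_0=\dots=c_d=0$.
\end{lemma}
\begin{proof}
  There is a homomorphism $F\to\Z$ which takes $x_0$ to $1$ and the
  other generators to $0$. It takes $y_0$ to $1$ and $y_n$ to $0$ for
  $n>0$. Hence $c_0=0$. Since $\sigma$ is injective, it follows that
  $y_0^{c_1}\cdots y_{d-1}^{c_d}=1$, and we conclude by induction on
  $d$.
\end{proof}

Now let $(e,h)$ be a homotopy idempotent of a space $Z$. We take $Z$ to
be a CW complex, so that its self-maps form a topological monoid
$\End(Z)$. Composition in this monoid is denoted by juxtaposition, and
concatenation of paths, from left to right, by a dot. Paths are
considered up to homotopy relative to their end points. If $a$ and $b$
are paths in $\End(Z)$, the square $a(s)b(t)$ shows that
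\begin{equation}
  \label{interchange}
  a\,b(0)\cdot a(1)\,b = a(0)\,b\cdot a\,b(1) .
\end{equation}

Define two endomorphisms $\lambda$ and $\mu$ of the group
$\pi_1(\End(Z),e)$, and an element $\xi$ of this group, by the formulas
\begin{align*}
  \lambda(g) &= h\cdot eg\cdot h^{-1} , &
  \mu(g) &= h\cdot ge\cdot h^{-1} , &
  \xi &= h\cdot he\cdot(eh)^{-1}\cdot h^{-1} .
\end{align*}

\begin{lemma}
  \label{rho}
  There is a homomorphism $\rho:F\to\pi_1(\End(Z),e)$ with
  $\rho(x_n)=\lambda^n(\xi)$. It satisfies $\rho(y_0)=\mu(\xi)$.
\end{lemma}
\begin{proof}
  By \eqref{interchange}, we have $he\cdot e^2g=eg\cdot he$. Therefore
  \begin{equation*}
    \lambda^2(g) = h\cdot eh\cdot e^2g\cdot(eh)^{-1}\cdot h^{-1}
    = \xi^{-1}\cdot\lambda(g)\cdot\xi .
  \end{equation*}
  Put $g=\lambda^{j-i-1}(\xi)$ and apply $\lambda^i$. The result is the
  defining relation of $F$ for the pair $i<j$, so $\rho$ exists.

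  Consider the following five paths from $e$ to $e^4$:
  \begin{gather*}
    p_1 = h\cdot he\cdot he^2 , \qquad
    p_2 = h\cdot he\cdot ehe , \qquad
    p_3 = h\cdot he\cdot e^2h = h\cdot eh\cdot he^2 , \\
    p_4 = h\cdot eh\cdot ehe , \qquad
    p_5 = h\cdot eh\cdot e^2h .
  \end{gather*}
  The two expressions for $p_3$ agree by \eqref{interchange}. From the
  definitions, we read off the equations
  \begin{align*}
    \xi &= p_1\cdot p_3^{-1} = p_2\cdot p_4^{-1} = p_3\cdot p_5^{-1} , &
    \mu(\xi) &= p_1\cdot p_2^{-1} , &
    \lambda(\xi) &= p_4\cdot p_5^{-1} .
  \end{align*}
  Hence $\xi\cdot\xi=\mu(\xi)\cdot\xi\cdot\lambda(\xi)$, which is the
  second assertion.
\end{proof}

Denote the $k$-dimensional torus by $\TT^k$.

\begin{lemma}
  \label{tori}
  For each $k\ge0$, there is a based map $\phi_k:\TT^k\to(\End(Z),e)$
  whose restrictions to the coordinate circles represent
  $\rho(y_0),\dots,\rho(y_{k-1})$.
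\end{lemma}
\begin{proof}
  The case $k=0$ is trivial. Given $\phi_k$, choose a loop representing
  $\xi$, and form the map
  \begin{equation*}
    S^1\times\TT^k \to \End(Z) , \qquad (s,t) \mapsto \xi(s)\phi_k(t) .
  \end{equation*}
  It is based at $e^2$. By the homotopy extension property, we may move
  its base point back to $e$ along $h$. The coordinate circles of the
  resulting map represent $\mu(\xi)=\rho(y_0)$ and
  $\lambda(\rho(y_n))=\rho(y_{n+1})$, for $0\le n<k$.
\end{proof}

\section{Homotopy idempotents of spaces}

We keep the notation of the last section. Evaluation at a point $z\in Z$
turns $\rho$ into a homomorphism
\begin{equation*}
  \rho_z : F \to \pi_1(Z,ez) .
\end{equation*}
The equivalence of the first two conditions below is the criterion of
Freyd and Heller \cite{FH}. The third is the one to which
Lemma~\ref{detect} applies.

\begin{proposition}
  \label{criterion}
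  The following conditions are equivalent:
  \begin{enumerate}[label=\alph*)]
  \item the homotopy idempotent $e$ splits;
  \item none of the homomorphisms $\rho_z$ is injective;
  \item the comparison morphism $\tau$ is an equivalence.
  \end{enumerate}
\end{proposition}

We prepare for the proof by describing the action of $e$ on homotopy
groups. Fix $z\in Z$ and $q\ge1$, and write $z_n=e^nz$ and
$A=\pi_q(Z,z_1)$. If $\gamma$ is a path and $a$ is a homotopy class based
at its end point, let $\gamma\cdot a$ be the transport of $a$ to its
initial point. Since $h(z)$ is a path from $z_1$ to $z_2$, the formula
\begin{equation*}
  \lambda(a) = h(z)\cdot e_*a
\end{equation*}
defines an endomorphism of $A$. For $q=1$, it takes $\rho_z(x_n)$ to
$\rho_z(x_{n+1})$. For any $q$, it satisfies
\begin{equation}
  \label{equivariant}
  \lambda(\gamma\cdot a) = \lambda(\gamma)\cdot\lambda(a) , \qquad
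  \gamma\in\pi_1(Z,z_1) .
\end{equation}
The homotopy $h$ gives $e_*a=h(z_1)\cdot e^2_*a$. It follows that
\begin{equation}
  \label{square}
  \lambda^2(a) = h(z)\cdot eh(z)\cdot h(z_1)^{-1}\cdot e_*a
  = \rho_z(x_0)^{-1}\cdot\lambda(a) .
\end{equation}
Finally, transport along the paths $h(z)\cdot eh(z)\cdots e^{n-2}h(z)$
from $z_1$ to $z_n$ identifies the sequence
\begin{equation}
  \label{sequence}
  \pi_q(Z,z_1) \xrightarrow{e_*} \pi_q(Z,z_2) \xrightarrow{e_*}
  \pi_q(Z,z_3) \xrightarrow{e_*} \cdots
\end{equation}
with the sequence
$A\xrightarrow{\lambda}A\xrightarrow{\lambda}A\xrightarrow{\lambda}\cdots$.

\begin{proof}[Proof of Proposition~\ref{criterion}]
  Lemma~\ref{tau} shows that c) implies a).

  Assume a), and take $q=1$. We claim that $\lambda^2A=\lambda A$, that
  is, the first two terms of \eqref{sequence} have the same image in the
  third. A homotopy of $e$ does not change the isomorphism class of this
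  sequence, so in proving the claim we may suppose that $e=ir$, where
  $ri\simeq1_Y$. The point $z_1$ then lies in the image of $i$, so that
  $r_*$ is surjective at $z_1$. Since $(ri)_*$ is an isomorphism, both
  images equal $i_*\pi_1(Y,rz_2)$.

  The loop $\xi$ is a homotopy from $e$ to itself, so its track
  $\xi(z_1)$ commutes with $e_*A$. By Lemma~\ref{rho}, this says that
  $\rho_z(y_0)$ commutes with $\lambda A$. Applying $\lambda$, we see
  that $\rho_z(y_1)$ commutes with $\lambda^2A=\lambda A$, and in
  particular with $\rho_z(x_1)$. Thus $\rho_z(x_2)$ commutes with
  $\rho_z(x_1)$, and $\rho_z$ is not injective. This proves b).

  Assume b). Realize $T$ as a mapping telescope, so that
  $\tau j_n=j_0e$. The homotopies
  \begin{equation*}
    j_0e \simeq j_{n+1}e^{n+2} \simeq j_{n+1}e \simeq j_n
  \end{equation*}
  show that $\tau j_n\simeq j_n$. Every map from a point or a sphere to
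  $T$ factors up to homotopy through some $j_n$. Hence $\tau$ induces the
  identity on $\pi_0(T)$ and is injective on all homotopy groups.

  Every component of $T$ contains a point of the form $j_0z_1$, so it
  remains to prove that $\tau$ is surjective on $\pi_q$ at such a point.
  By \ref{quotient}, the image of $\rho_z$ is abelian, and therefore
  $\rho_z(x_1)=\rho_z(x_2)$. Equations \eqref{equivariant} and
  \eqref{square} now give
  \begin{equation*}
    \lambda^3(a) = \rho_z(x_1)^{-1}\cdot\lambda^2(a)
    = \rho_z(x_2)^{-1}\cdot\lambda^2(a)
    = \lambda^2\bigl(\rho_z(x_0)^{-1}\cdot a\bigr) .
  \end{equation*}
  Thus $\lambda^3A=\lambda^2A$, and so $\lambda^nA=\lambda^2A$ for all
  $n\ge2$. It follows that the first term of \eqref{sequence} maps onto
  its colimit. This map is
  \begin{equation*}
    (j_0e)_* = \tau_*(j_0)_* : \pi_q(Z,z_1) \to \pi_q(T,j_0z_2) ,
  \end{equation*}
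  so $\tau_*$ is surjective. This proves c).
\end{proof}

\section{Pro-spaces}

The hypothesis of finite category is used twice, once for the target of a
function space and once for its source. For the basic properties of
category, we refer to \cite[Chapter~1]{CLOT}.

\begin{lemma}
  \label{target}
  If $P$ has category at most $d$, no map $\TT^{d+1}\to P$ is injective
  on fundamental groups.
\end{lemma}
\begin{proof}
  Such a map lifts to a connected covering space $\tilde{P}$ in such a
  way that the lift is an isomorphism on fundamental groups. The
  classifying map $\tilde{P}\to K(\Z^{d+1},1)$ then exhibits $\TT^{d+1}$
  as a homotopy retract of $\tilde{P}$. Hence there are $d+1$ classes in
  $H^1(\tilde{P};\Z)$ with nonzero product. But null-homotopies lift to
  covering spaces, so $\tilde{P}$ has category at most $d$, and every
  such product vanishes.
\end{proof}

\begin{definition}
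  An element of $\pi_1(\Map(Q,P),g)$ is \textbf{pointwise trivial} if,
  for every $q\in Q$, evaluation at $q$ takes it to the identity of
  $\pi_1(P,g(q))$.
\end{definition}

The next lemma is a form of Whitehead's theorem \cite{Whitehead} in which
the map $g$ need not be constant.

\begin{lemma}
  \label{source}
  If $Q$ has category at most $m$, then for any $g:Q\to P$, the pointwise
  trivial elements of $\pi_1(\Map(Q,P),g)$ form a nilpotent group of
  class at most $m$.
\end{lemma}
\begin{proof}
  The group in question is a product over the components of $Q$, so we
  may assume that $Q$ is connected. Choose a base point of $Q$, and take
  its image under $g$ as the base point of $P$. By the exact sequence of
  the evaluation fibration, every pointwise trivial element comes from
  the space $\Map_*(Q,P)$ of based maps. It suffices to prove that the
  fundamental groups of this space are nilpotent of class at most $m$.

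  By Ganea's theorem \cite{Ganea}, the space $Q$ is a pointed homotopy
  retract of a space $Q_m$, where $Q_0$ is contractible and $Q_{k+1}$ is
  the mapping cone of a pointed map $B_k\to Q_k$. Each fundamental group
  of $\Map_*(Q,P)$ therefore embeds in one of $\Map_*(Q_m,P)$. There are
  fibre sequences
  \begin{equation*}
    \Map_*(Q_{k+1},P) \to \Map_*(Q_k,P) \to \Map_*(B_k,P) .
  \end{equation*}
  In any fibration, and at any base point of the fibre, the image of
  $\pi_2$ of the base is central in $\pi_1$ of the fibre. Hence the first
  map induces homomorphisms of fundamental groups with central kernel.
  The lemma follows by induction on $k$.
\end{proof}

\begin{proposition}
  \label{function}
  Let $(X_\alpha)$ be a cofiltered diagram of spaces of finite category,
  and let $P$ be a space of finite category. Then the comparison morphism
  of every homotopy idempotent of the space
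  \begin{equation*}
    Z = \colim_\alpha \Map(X_\alpha,P)
  \end{equation*}
  is an equivalence.
\end{proposition}
\begin{proof}
  Suppose not. By Proposition~\ref{criterion}, there is a point $z\in Z$
  such that $\rho_z$ is injective. Let $P$ have category at most $d$.
  Lemma~\ref{tori} provides a based map
  \begin{equation*}
    \phi = \ev_z\circ\,\phi_{d+1} : \TT^{d+1} \to (Z,ez)
  \end{equation*}
  whose coordinate circles represent $\rho_z(y_0),\dots,\rho_z(y_d)$.

  Fundamental groups commute with filtered colimits, the group $F$ is
  finitely presented by \ref{fp}, and the torus is a finite complex.
  Hence there is an index $\alpha$ such that $ez$ comes from a map
  $g:X_\alpha\to P$, and $\rho_z$ and $\phi$ have lifts
  \begin{align*}
    \tilde{\rho} &: F \to \pi_1(\Map(X_\alpha,P),g) , &
    \tilde{\phi} &: \TT^{d+1} \to (\Map(X_\alpha,P),g) .
  \end{align*}
  Passing to a later index, we may arrange that the $d+1$ coordinate
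  circles of $\tilde{\phi}$ represent
  $\tilde{\rho}(y_0),\dots,\tilde{\rho}(y_d)$. The homomorphism
  $\tilde{\rho}$ is injective, since it lifts $\rho_z$.

  Let $q$ be a point of $X_\alpha$. By Lemma~\ref{target}, the map
  $\ev_q\circ\,\tilde{\phi}$ is not injective on fundamental groups. In
  other words, the homomorphism
  \begin{equation*}
    (\ev_q)_*\circ\tilde{\rho} : F \to \pi_1(P,g(q))
  \end{equation*}
  kills an element $y_0^{c_0}\cdots y_d^{c_d}$ whose exponents are not
  all zero. This element is nontrivial by Lemma~\ref{independent}, so by
  \ref{quotient} the homomorphism kills $F'$.

  Since $q$ was arbitrary, $\tilde{\rho}$ embeds $F'$ in the group of
  pointwise trivial elements. This group is nilpotent by
  Lemma~\ref{source}, which contradicts \ref{simple}.
\end{proof}

We can now prove the general theorem stated in the introduction.

\begin{theorem}
  \label{main}
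  Let $\CK\subset\CS$ be a small full subcategory whose objects have
  finite category. Every homotopy idempotent $e$ of an object $X$ of
  $\Pro(\CK)$ splits through the limit of the tower
  \begin{equation*}
    X \xleftarrow{e} X \xleftarrow{e} X \xleftarrow{e} \cdots .
  \end{equation*}
\end{theorem}
\begin{proof}
  Splitting is a self-dual notion, so we may work in
  $\Pro(\CK)^\op=\Ind(\CK^\op)$. This is the full subcategory of
  $\Fun(\CK,\CS)$ consisting of filtered colimits of corepresentable
  functors, and it is closed under filtered colimits
  \cite[Section~5.3.5]{HTT}. The functors of evaluation at the objects
  $P$ of $\CK$ preserve sequential colimits and jointly reflect
  equivalences. Evaluation at $P$ takes the pro-object $X=(X_\alpha)$ to
  \begin{equation*}
    \Map(X,P) = \colim_\alpha \Map(X_\alpha,P) .
  \end{equation*}
  The theorem follows from Lemma~\ref{detect} and
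  Proposition~\ref{function}.
\end{proof}

The case of Proposition~\ref{function} in which each $X_\alpha$ is a
point gives a version of the theorem of Hastings and Heller for diagrams.

\begin{corollary}
  Let $\CJ$ be a small $\infty$-category, and let $X:\CJ\to\CS$ be a
  functor whose values have finite category. Every homotopy idempotent of
  $X$ splits in $\Fun(\CJ,\CS)$.
\end{corollary}
\begin{proof}
  Apply Lemma~\ref{detect} to the functors of evaluation at the objects
  of $\CJ$.
\end{proof}

\section{Strong shape}

In this section, $\CK$ is the $\infty$-category of finite complexes.
Write each compactum $X$ as the limit of a tower $(X_m)$ of finite
polyhedra. The morphisms from $X$ to $Y$ in the strong shape category and
in the shape category are respectively
\begin{equation*}
  \pi_0\Bigl( \lim_n \colim_m \Map(X_m,Y_n) \Bigr) \qquad\text{and}\qquad
  \lim_n \colim_m \, [X_m,Y_n] ,
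\end{equation*}
where the first limit and colimit are formed in $\CS$. (See Edwards and
Hastings \cite{EH} and Marde\v{s}i\'c \cite{Mardesic}, and for the
comparison with $\infty$-categorical pro-objects, Barnea, Harpaz and
Horel \cite{BHH}.) Any tower in $\CK$ is represented by a sequence of
finite polyhedra and continuous maps, whose inverse limit is a compactum.
Thus the strong shape category of compacta is equivalent to the full
subcategory of the homotopy category of $\Pro(\CK)$ spanned by towers.

\begin{theorem}
  \label{compacta}
  Every idempotent in the strong shape category of compacta splits.
\end{theorem}
\begin{proof}
  By Theorem~\ref{main}, it suffices to check that the limit in
  $\Pro(\CK)$ of a sequence of towers is equivalent to a tower. After
  replacing its source by a subsequence, a morphism of towers is
  represented by a ladder of squares commuting up to specified
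  homotopies. Doing this for each morphism of the sequence in turn, we
  obtain a diagram in $\CK$ indexed by $\N^\op\times\N^\op$, which
  represents the limit. The diagonal of this diagram is the required
  tower.
\end{proof}

\begin{lemma}
  \label{section}
  Let $i:Y\to X$ be a strong shape morphism of compacta which has a left
  inverse $r$. If $i$ is a shape equivalence, then it is a strong shape
  equivalence.
\end{lemma}
\begin{proof}
  Let $P$ be a finite complex, and let $S$ be a point or a sphere. The
  set of free homotopy classes
  \begin{equation*}
    [S,\Map(X,P)] \cong \colim_m \, [X_m,\Map(S,P)]
  \end{equation*}
  is a functor of $X$ on the shape category. It follows that the map
  \begin{equation*}
    i^* : \Map(X,P) \to \Map(Y,P)
  \end{equation*}
  is bijective on components and injective on homotopy groups. It has the
  homotopy section $r^*$, whose image must meet every component. Hence it
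  is also surjective on homotopy groups. Since $P$ is arbitrary, $i$ is
  an equivalence in $\Pro(\CK)$.
\end{proof}

\begin{theorem}
  Let $u$ be a strong shape endomorphism of a compactum such that
  $u^a=u^b$ for some $a<b$. If $u$ is a shape equivalence, then it is a
  strong shape equivalence.
\end{theorem}
\begin{proof}
  Let $n>a$ be a multiple of $b-a$. Then $e=u^n$ is idempotent. By
  Theorem~\ref{compacta}, we have $e=ir$ and $ri=1$ for suitable strong
  shape morphisms of compacta $i$ and $r$. In the shape category, $e$ is
  an invertible idempotent, hence the identity, so $i$ is a shape
  equivalence. By Lemma~\ref{section}, $i$ is invertible in the strong
  shape category. Therefore $u^n=ir=1$.
\end{proof}

\section{A finite $\infty$-category}

Let $D$ be the simplicial set with one vertex, one nondegenerate edge,
and one nondegenerate $2$-simplex, each of whose faces is that edge. A
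diagram of shape $D$ in an $\infty$-category is a homotopy idempotent.
Let $K$ be obtained from $D$ by adjoining a second vertex, and an edge
from this vertex to the vertex of $D$. The simplicial set $K$ has five
nondegenerate simplices. Let $\CC$ be an $\infty$-category categorically
equivalent to $K$.

Let $\CB$ be an $\infty$-category under $D\sqcup\Delta^0$. In other
words, $\CB$ is equipped with a homotopy idempotent $(e,h)$ of an object
$Z$, and with a second object $W$. The space of functors from $\CC$ to
$\CB$ under $D\sqcup\Delta^0$ is naturally equivalent to
$\Map_\CB(W,Z)$. Composition with $(e,h)$ is a homotopy idempotent of
this space, natural in $\CB$. By the Yoneda lemma, it is induced by a
homotopy idempotent $(E,H)$ of $\CC$ under $D\sqcup\Delta^0$.

\begin{theorem}
  The homotopy idempotent $E$ of $\CC$ does not split in the
  $\infty$-category of $\infty$-categories.
\end{theorem}
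\begin{proof}
  Choose a space $Z$ with an unsplit homotopy idempotent $(e,h)$, as in
  \cite{Dydak,FH}. Let $W$ be a point, and let $\CB\subset\CS$ be the
  full subcategory spanned by $Z$ and $W$. Represent the restriction map
  \begin{equation*}
    N = \Map(\CC,\CB) \to \Map(D\sqcup\Delta^0,\CB)
  \end{equation*}
  by a fibration. Composition with $(E,H)$ defines a fibrewise homotopy
  idempotent of $N$. The fibre over the given diagram is equivalent to
  $Z$, and the induced homotopy idempotent of this fibre is $(e,h)$.

  By Proposition~\ref{criterion}, there is a point $z$ of the fibre such
  that $\rho_z:F\to\pi_1(Z,ez)$ is injective. The corresponding
  homomorphism for the space $N$ is the composition
  \begin{equation*}
    F \xrightarrow{\rho_z} \pi_1(Z,ez) \to \pi_1(N,ez) .
  \end{equation*}
  The kernel of the second arrow is the image of $\pi_2$ of the base, and
  is therefore abelian. Thus the kernel of the composition is an abelian
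  normal subgroup of $F$, which is trivial by \ref{quotient} and
  \ref{simple}.

  A second application of Proposition~\ref{criterion} shows that the
  homotopy idempotent of $N$ does not split. Since a splitting of $E$
  would induce a splitting on $N$, the theorem follows.
\end{proof}

\end{document}
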